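\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Wc}{\mathcal{W}^c_{\mathrm{loc}}(\Gamma)}

\title{Center Manifolds of Optimal Smoothness for Cycles in DDEs\\ with Constant and State-Dependent Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
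We prove that a nonhyperbolic cycle of a delay differential equation with $C^k$-smooth coefficients lies on a finite-dimensional $C^k$-smooth center manifold, whether the delays are constant or depend on the state. The manifold is embedded in the history space, carries a $C^k$-smooth vector field and obeys the reduction principle. The order $k$ is optimal. The result also holds at equilibria and, under a spectral hypothesis, for equations with values in a Banach space. The proof combines the Lyapunov-Perron method with a change of time that locks the phase.
\end{abstract}

\section{Introduction}
A center manifold reduces a local bifurcation problem to a low-dimensional one. The reduction is useful only if the manifold is smooth enough. A fold of cycles is recognized from quadratic terms, and the period-doubling and Neimark-Sacker bifurcations require cubic terms \cite{Kuz}. For delay differential equations (DDEs) with constant delays such manifolds are available. For state-dependent delays the same bifurcations are routinely detected numerically \cite{CHK,KS}, but a smooth center manifold near a cycle has been missing.

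The purpose of this paper is to construct this manifold. If the coefficients of the equation are $C^k$-smooth and a cycle has $n_0+1$ Floquet multipliers on the unit circle, we obtain a locally invariant $C^k$-smooth manifold of dimension $n_0+1$ that contains the cycle. One proof covers constant, state-dependent, nested and threshold delays, for every finite $k\geq1$.

\subsection{Background}
Consider the equation
\begin{equation}\label{eq:DDE}\tag{DDE}
\dot x(t)=F(x_t),\qquad x_t(\theta):=x(t+\theta),\quad \theta\in[-h,0],
\end{equation}
together with a $T$-periodic solution $\gamma$ and its orbit $\Gamma:=\{\gamma_t:t\in\R\}$. The equation is called \emph{classical} if $F$ is smooth on $C([-h,0],\R^n)$.

For classical DDEs with $F\in C^{k+1}$, Lentjes, Spek, Bosschaert and Kuznetsov \cite{LSBK} used sun-star calculus to obtain a $C^k$-smooth periodic center manifold. They work with the time-periodic equation for $x-\gamma$ and translate the result back to $\Gamma$. Periodic normal forms were built on this theorem in \cite{LSBK2}. Versions for ODEs and for periodically forced equilibria are given in \cite{LWK,LDFK}, where the results for cycles are still stated with the loss of one derivative. Related periodic center manifolds were constructed earlier for impulsive equations \cite{CL} and for equations of mixed type \cite{HVL}. Since the time-$t$ maps of a classical DDE are smooth, center manifold theorems for maps \cite{FHW} offer another route.

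Neither route is open for an equation as simple as $\dot x(t)=-x(t-\tau(x(t)))$. Its right-hand side is not even locally Lipschitz on the continuous functions. Walther \cite{Wal} showed that such equations generate $C^1$-smooth time-$t$ maps on a submanifold of $C^1([-h,0],\R^n)$, and Krisztin and Walther \cite{KW} showed that more cannot be expected in general. At equilibria, unstable manifolds are nevertheless $C^k$-smooth \cite{K03}. Center manifolds at equilibria are known to be $C^1$-smooth \cite{K06,St16} and to obey the reduction principle \cite{St15}. Their higher smoothness is described as open in \cite{CHK,S17} and as not completely settled in \cite{HKRS}. According to \cite[Section 2.2]{KS}, Krisztin has checked that the method of \cite{K03} extends to center manifolds at equilibria. We know of no published proof, but we claim no priority for the statement at equilibria. For cycles we know of no earlier $C^k$-smooth center manifold with $k\geq2$. The reduction in \cite{S12} is smooth, but it captures periodic solutions only.

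Our construction uses the Lyapunov-Perron method on a scale of weighted spaces \cite{VvG,DGVW}, and the attraction argument follows \cite{V89}. As in \cite{K03,S12}, regularity in time pays for derivatives of $F$. Two further points make the proof work. First, we cut off the nonlinearity in finitely many linear functionals only. Modulo the period, the nonlinearity then acts on a compact set of solutions. Hence each derivative, once it is known to be continuous, can be bounded without any smallness condition. Second, we remove the trivial multiplier by a change of time that is driven by a linear feedback. A phase variable was used for a similar purpose in \cite{HS}. The change of time creates state-dependent delays even in a classical DDE, but it preserves our class of equations.

The second point also matters for classical DDEs. The invariant bundle of the equation for $x-\gamma$ has dimension $n_0+2$, and forgetting time is not an immersion on it. An additional argument is therefore needed to obtain an embedded manifold of dimension $n_0+1$.

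\subsection{Overview}
In Section~\ref{sec:setting} we describe the class of equations. In Section~\ref{sec:periodic} we construct a smooth center manifold for time-periodic equations. In Section~\ref{sec:cycle} we apply this construction to cycles. The main result is Theorem~\ref{thm:main}, and Corollary~\ref{cor:sd} specializes it to discrete state-dependent delays with parameters. The linear theory is proven in Appendix~\ref{app:linear} and the smoothness in Appendix~\ref{app:smooth}.

\section{Mildly differentiable delay equations}\label{sec:setting}
Throughout, $Y$ is a real Banach space with norm $|\cdot|$, $0<h<\infty$ and $k\geq1$. We write $X^j:=C^j([-h,0],Y)$, with the usual norm $\|\cdot\|_j$, and $X:=X^0$. A prime denotes the derivative with respect to $\theta$ and a dot the derivative with respect to time. The letter $C$ denotes constants that may change from line to line.

\subsection{Smooth families of histories}
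\begin{definition}
Let $\Omega$ be open in a Euclidean space. A map $w:\Omega\to X$ is a \emph{$C^j$-family} if $(p,\theta)\mapsto w(p)(\theta)$ is $C^j$-smooth on $\Omega\times[-h,0]$.
\end{definition}
By uniform continuity on compact sets, a $C^j$-family belongs to $C^i(\Omega,X^{j-i})$ for $0\leq i\leq j$. If $w':p\mapsto w(p)'$ is a $C^j$-family as well, then
\begin{equation}\label{eq:family}
w\in C^i(\Omega,X^{j+1-i}),\qquad 0\leq i\leq j.
\end{equation}

\begin{hypothesis}\label{hyp:F}
The set $U\subseteq X^1$ is open and $F:U\to Y$ has the following properties.
\begin{enumerate}
\item[(F1)] $F$ is continuously Fr\'echet differentiable.
\item[(F2)] Each $DF(\varphi)$ extends to an element of $\LL(X,Y)$, denoted by the same symbol, and $(\varphi,\psi)\mapsto DF(\varphi)\psi$ is continuous on $U\times X$.
\item[(F3)] If $1\leq j\leq k-1$ and $w,w',v$ are $C^j$-families, with $w$ taking values in $U$, then $p\mapsto DF(w(p))v(p)$ is $C^j$-smooth.
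\end{enumerate}
\end{hypothesis}
Conditions (F1) and (F2) are Walther's conditions in the form used in \cite{S17}. We also use Hypothesis~\ref{hyp:F} for maps with values in other Banach spaces.

\begin{lemma}\label{lem:chain}
Let $F$ satisfy Hypothesis~\ref{hyp:F} and let $w$ be a $C^j$-family in $U$ with $1\leq j\leq k$. Then $F\circ w$ is $C^j$-smooth and $\partial_i(F\circ w)=DF(w)\partial_iw$.
\end{lemma}
\begin{proof}
Put $\Delta:=w(p+\lambda e_i)-w(p)$. As $\lambda\to0$ we have $\Delta\to0$ in $X^1$ and $\Delta/\lambda\to\partial_iw(p)$ in $X$. The formula follows from (F2) and
\[
F(w(p)+\Delta)-F(w(p))=\int_0^1DF(w(p)+r\Delta)\Delta\,dr .
\]
Since $w$, $w'$ and $\partial_iw$ are $C^{j-1}$-families, $DF(w)\partial_iw$ is $C^{j-1}$-smooth by (F2) or (F3).
\end{proof}

\begin{proposition}\label{prop:examples}
The following maps satisfy Hypothesis~\ref{hyp:F}.
\begin{enumerate}
\item The restriction to $X^1$ of a $C^k$-smooth map on an open subset of $X$.
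\item The map $f(F_1,\dots,F_m)$, if $f$ is $C^k$-smooth and each $F_i$ satisfies Hypothesis~\ref{hyp:F}.
\item The map $\varphi\mapsto\varphi(-\tau(\varphi))$, if $\tau:U\to[0,h]$ satisfies Hypothesis~\ref{hyp:F}.
\item The threshold delay $\tau(\varphi)\in(0,h)$ defined by $\int_{-\tau}^0g(\varphi(\theta))\,d\theta=1$, if $g:Y\to(0,\infty)$ is $C^k$-smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim holds because $C^j$-families are $C^j$-smooth maps into $X$. The second follows from the chain rule and Lemma~\ref{lem:chain}. Evaluation is $C^1$-smooth on $X^1\times[-h,0]$, and the derivatives of the last two maps are
\[
\psi\mapsto\psi(-\tau)-\varphi'(-\tau)\,D\tau(\varphi)\psi,\qquad
\psi\mapsto-\frac1{g(\varphi(-\tau))}\int_{-\tau}^0Dg(\varphi(\theta))\psi(\theta)\,d\theta .
\]
These formulas give (F1) and (F2). They also give (F3), since $\tau\circ w$ is $C^j$-smooth by Lemma~\ref{lem:chain} in the third case and by the implicit function theorem in the fourth.
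\end{proof}

\begin{remark}
Every $k$ times mildly differentiable functional in the sense of \cite{S17} satisfies Hypothesis~\ref{hyp:F}. Indeed, the proof of Lemma~\ref{lem:chain} shows by induction that a $j$ times mildly differentiable functional maps $C^j$-families to $C^j$-smooth functions. Applying this to $(\varphi,\psi)\mapsto DF(\varphi)\psi$ on $X^1\times X$ gives (F3).
\end{remark}

A \emph{solution} of \eqref{eq:DDE} on an interval $I$ is a function $x\in C^1(I+[-h,0],Y)$ with $x_t\in U$ and $\dot x(t)=F(x_t)$ for all $t\in I$. By (F2), the norm of $DF$ in $\LL(X,Y)$ is locally bounded. Hence
\begin{equation}\label{eq:lip}
|F(\varphi_1)-F(\varphi_2)|\leq C\|\varphi_1-\varphi_2\|_0
\end{equation}
on small balls of $X^1$. By Gronwall's inequality, solutions are unique in forward time.

\subsection{Linearization along a periodic solution}
Let $\gamma$ be a solution on $\R$ that is either constant, in which case $T>0$ is arbitrary, or periodic with minimal period $T$. Lemma~\ref{lem:chain} gives $\gamma\in C^{k+1}$ by induction. Since $\Gamma$ is compact, \eqref{eq:lip} holds with one constant on balls of a fixed radius around all points of $\Gamma$.

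The operators $L(t):=DF(\gamma_t)\in\LL(X,Y)$ are strongly continuous and $T$-periodic in $t$. The equation $\dot z(t)=L(t)z_t$ therefore has a unique forward solution for each initial history in $X$. Let $M\in\LL(X)$ be the \emph{monodromy operator} $z_0\mapsto z_T$.

\begin{hypothesis}\label{hyp:M}
The spectrum of the complexification of $M$ meets the unit circle in finitely many isolated points, and the associated spectral subspace has finite dimension $d$.
\end{hypothesis}
For $Y=\R^n$ this is no restriction, because a power of $M$ is compact by the Arzel\`a-Ascoli theorem. Solutions that start in the real part of this spectral subspace extend uniquely to $\R$ with at most polynomial growth. Their histories at time $t$ form the \emph{center subspace} $X_c(t)$.

If $\gamma$ is not constant, then $\dot\gamma$ is a periodic solution of the linear equation, and we write $d=n_0+1$. Forward uniqueness shows that $\dot\gamma_t\neq0$ for all $t$ and that $t\mapsto\gamma_t$ is injective on $\R/T\Z$.

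\section{Existence of the center manifold for periodic equations}\label{sec:periodic}
In this section we study the zero solution of
\begin{equation}\label{eq:per}
\dot y(s)=H(s,y_s).
\end{equation}

\begin{hypothesis}\label{hyp:H}
The set $V$ is an open ball around $0$ in $X^1$. The map $H:\R\times V\to Y$ is continuous, $T$-periodic in $s$ and satisfies $H(s,0)=0$. There are operators $D_2H(s,\varphi)\in\LL(X,Y)$ with the following properties.
\begin{enumerate}
\item[(H1)] The map $(s,\varphi,\psi)\mapsto D_2H(s,\varphi)\psi$ is continuous on $\R\times V\times X$. For $\psi\in X^1$ it is the derivative of $H(s,\cdot)$ at $\varphi$ in the direction $\psi$.
\item[(H2)] $\sup_s\|D_2H(s,\varphi)-D_2H(s,0)\|_{\LL(X^1,Y)}\to0$ as $\|\varphi\|_1\to0$.
\item[(H3)] If $1\leq j\leq k-1$ and $w$ is a $C^j$-family in $V$, then $(s,p)\mapsto H(s,w(p))$ is $C^j$-smooth. If $w'$ and $v$ are also $C^j$-families, then $(s,p)\mapsto D_2H(s,w(p))v(p)$ is $C^j$-smooth.
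\end{enumerate}
\end{hypothesis}
In this section we put
\[
L(s):=D_2H(s,0),\qquad G(s,\varphi):=H(s,\varphi)-L(s)\varphi,\qquad(\DD y)(s):=\dot y(s)-L(s)y_s .
\]
The map $G$ also satisfies Hypothesis~\ref{hyp:H}, with $D_2G(s,0)=0$.

\subsection{Bounded solutions of the linear inhomogeneous equation}
For $\mu>0$ let $E_\mu$ and $E^1_\mu$ be the Banach spaces of continuous functions $f$ and of $C^1$-smooth functions $y$ from $\R$ to $Y$ with finite norms
\[
\sup_{s\in\R}e^{-\mu|s|}|f(s)|\qquad\text{and}\qquad\sup_{s\in\R}e^{-\mu|s|}\|y_s\|_1 .
\]
The spaces $E_{\mu,+}\subset E_\mu$ and $E^1_{\mu,+}\subset E^1_\mu$ are defined in the same way with the weight $e^{\mu s}$.

\begin{hypothesis}\label{hyp:L}
There is an $\eta_*>0$ such that the following holds for all $\mu\in(0,\eta_*]$.
\begin{enumerate}
\item[(L1)] $\DD:E^1_\mu\to E_\mu$ is onto. Its kernel $\NN$ has finite dimension $d$ and does not depend on $\mu$.
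\item[(L2)] $\DD:E^1_{\mu,+}\to E_{\mu,+}$ is bijective.
\end{enumerate}
\end{hypothesis}
We call $\DD$ \emph{causal} if, in addition, for these $\mu$ every $y\in C^1(\R,Y)$ that vanishes near $-\infty$ and satisfies $\DD y\in E_\mu$ belongs to $E^1_\mu$. The next result is proven in Appendix~\ref{app:linear}.

\begin{proposition}\label{prop:linear}
If the monodromy operator $M$ of $L$ satisfies Hypothesis~\ref{hyp:M}, then $\DD$ satisfies Hypothesis~\ref{hyp:L} and $X_c(s)=\{z_s:z\in\NN\}$. If moreover $M$ has no spectrum outside the closed unit disk, then $\DD$ is causal.
\end{proposition}

For the rest of this section we assume Hypotheses~\ref{hyp:H} and~\ref{hyp:L}, and we set $\eta:=\eta_*/(k+1)$.

If $z\in\NN$ and $z_s=0$ for some $s$, then $z$ vanishes on $[s,\infty)$. Thus $z\in E^1_{\eta,+}$, and $z=0$ by (L2). We can therefore choose $\Pi\in\LL(X,\R^d)$ such that $z\mapsto\Pi z_0$ is an isomorphism from $\NN$ to $\R^d$. Let $Z$ be its inverse. For $f\in E_\mu$ let $Kf\in E^1_\mu$ be the unique function with $\DD Kf=f$ and $\Pi(Kf)_0=0$. It does not depend on $\mu$, and $K:E_\mu\to E^1_\mu$ is bounded by the open mapping theorem. We have
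\begin{equation}\label{eq:rep}
y=Z\Pi y_0+K\DD y,\qquad y\in E^1_\mu .
\end{equation}
The histories $z_s$, with $s\in[0,T]$ and $z$ in the unit sphere of $\NN$, form a compact subset of $X\setminus\{0\}$. By the Hahn-Banach theorem there are an $l$ and a $\pi\in\LL(X,\R^l)$ that vanishes nowhere on this set.

\begin{lemma}\label{lem:tube}
There is a constant $C_1$ such that for all $y\in E^1_\eta$, $m\in\Z$ and $r,s\in[mT,(m+1)T]$,
\[
\|y_r\|_1\leq C_1\big(|\pi y_s|+\sup|\DD y|\big).
\]
\end{lemma}
\begin{proof}
Translation by $T$ preserves $E^1_\eta$ and commutes with $\DD$, so we may take $m=0$. Write $y=z+K\DD y$ with $z\in\NN$. The $C^1$-norm of $K\DD y$ on $[-h,T]$ is at most $C\sup|\DD y|$. By compactness, $\|z_r\|_1\leq C|\pi z_s|$ for $r,s\in[0,T]$. The two estimates give the claim.
\end{proof}

\subsection{Modification of the nonlinearity}
Let $\chi:\R^l\to[0,1]$ be $C^\infty$-smooth, equal to $1$ on the unit ball and equal to $0$ outside the ball of radius $2$. For $\delta>0$ define
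\[
G_\delta(s,\varphi):=\chi(\pi\varphi/\delta)\,G(s,\varphi)\quad\text{if }\varphi\in V,\qquad G_\delta(s,\varphi):=0\quad\text{if }|\pi\varphi|>2\delta .
\]
On its open domain $G_\delta$ inherits (H1) and (H3), with
\begin{equation}\label{eq:DG}
D_2G_\delta(s,\varphi)\psi=\chi(\pi\varphi/\delta)\,D_2G(s,\varphi)\psi+\delta^{-1}\big(D\chi(\pi\varphi/\delta)\pi\psi\big)\,G(s,\varphi).
\end{equation}
We write $G_\delta[y]$ for the function $s\mapsto G_\delta(s,y_s)$. We work in the nonempty closed convex set
\[
\Ss:=\{y\in E^1_\eta:\sup|\DD y|\leq\delta\}.
\]

\begin{lemma}\label{lem:small}
Let $\varepsilon>0$. If $\delta$ is sufficiently small, then for all $y\in\Ss$ and $s\in\R$ the point $(s,y_s)$ lies in the domain of $G_\delta$, and
\[
|G_\delta(s,y_s)|\leq\delta,\qquad\|D_2G_\delta(s,y_s)\|_{\LL(X^1,Y)}\leq\varepsilon .
\]
\end{lemma}
\begin{proof}
Both quantities vanish if $|\pi y_s|>2\delta$. Otherwise $\|y_s\|_1\leq3C_1\delta$ by Lemma~\ref{lem:tube}. Let $\omega(\delta)$ be the supremum of $\|D_2G(s,\varphi)\|_{\LL(X^1,Y)}$ over $s\in\R$ and $\|\varphi\|_1\leq3C_1\delta$. By (H2), $\omega(\delta)\to0$ as $\delta\downarrow0$. We have $|G(s,y_s)|\leq3C_1\delta\,\omega(\delta)$, so \eqref{eq:DG} has norm at most $C\omega(\delta)$.
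\end{proof}
Since $\Ss$ is convex, it follows that
\begin{equation}\label{eq:Glip}
|G_\delta(s,y_s)-G_\delta(s,\tilde y_s)|\leq\varepsilon\|y_s-\tilde y_s\|_1,\qquad y,\tilde y\in\Ss .
\end{equation}
We now fix $\varepsilon$ such that $\varepsilon\|K\|\leq\frac12$ on $E_\mu$ for $\mu=\eta,2\eta,\dots,(k+1)\eta$, and $\varepsilon\|\DD^{-1}\|\leq\frac12$ on $E_{\eta,+}$. Then we fix $\delta$ as in Lemma~\ref{lem:small}.

\subsection{Existence of a Lipschitz center manifold}
\begin{theorem}\label{thm:lip}
For each $\xi\in\R^d$ there is exactly one $y=y(\cdot\,;\xi)\in\Ss$ with $\DD y=G_\delta[y]$ and $\Pi y_0=\xi$. The map $\xi\mapsto y(\cdot\,;\xi)$ is Lipschitz continuous into $E^1_\eta$ and vanishes at $\xi=0$. Write $y_s(\xi)$ for the histories of $y(\cdot\,;\xi)$. Then $P(\xi):=\Pi y_T(\xi)$ is a homeomorphism of $\R^d$, and
\begin{equation}\label{eq:shift}
P^m\xi=\Pi y_{mT}(\xi),\qquad y(s+mT;\xi)=y(s;P^m\xi),\qquad m\in\Z .
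\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:rep}, we must find the fixed points of $y\mapsto Z\xi+KG_\delta[y]$. This map sends $\Ss$ into itself by Lemma~\ref{lem:small}, and it contracts by the factor $\frac12$ by \eqref{eq:Glip}. This proves the first two claims. The translate $y(\cdot+mT;\xi)$ lies in $\Ss$ and solves the same equation. By uniqueness it equals $y(\cdot\,;\Pi y_{mT}(\xi))$, which proves the rest.
\end{proof}

Choose $c_0>0$ such that $\|\varphi\|_1\leq c_0$ implies $\varphi\in V$, $|\pi\varphi|\leq\delta$ and $\sup_s|G(s,\varphi)|\leq\delta$. Then $y(\cdot\,;\xi)$ satisfies \eqref{eq:per} at every $s$ with $\|y_s(\xi)\|_1\leq c_0$. Conversely, every solution of \eqref{eq:per} on $\R$ with $\sup_s\|y_s\|_1\leq c_0$ is one of the functions $y(\cdot\,;\xi)$.

\subsection{Properties of the center manifold}
The key property is smoothness. It is proven in Appendix~\ref{app:smooth}.

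\begin{theorem}\label{thm:smooth}
The map $(s,\xi)\mapsto y(s;\xi)$ is $C^k$-smooth on $\R\times\R^d$, and $D_\xi y(\cdot\,;0)=Z$. In particular, $P$ is a $C^k$-diffeomorphism.
\end{theorem}

\begin{remark}
The map $H(t,\varphi)=F(\gamma_t+\varphi)-\dot\gamma(t)$ satisfies Hypothesis~\ref{hyp:H}. For a classical DDE, the points $(t,y_t(\xi))$ near $\R\times\{0\}$ thus form a $C^k$-smooth periodic center manifold of the kind constructed in \cite{LSBK}, but for $F\in C^k$ instead of $F\in C^{k+1}$.
\end{remark}

\begin{proposition}\label{prop:attract}
There are $c_1\in(0,c_0]$ and $C_2>0$ with the following property. Let $s_0\in[0,T]$. Let either $I=[s_0,\infty)$, or $I=[s_0,s_1]$ and $\DD$ be causal. If $y$ solves \eqref{eq:per} on $I$ with $\sup_I\|y_s\|_1\leq c_1$, then there is a $\xi\in\R^d$ such that
\[
|\xi|\leq C_2\|y_{s_0}\|_1,\qquad\|y_s-y_s(\xi)\|_1\leq C_2e^{-\eta s}\|y_{s_0}\|_1,\qquad s\in I .
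\]
\end{proposition}
\begin{proof}
Extend $y$ to the left as a $C^1$-smooth function that vanishes on $(-\infty,s_0-h-1]$ and has $C^1$-norm at most $C\|y_{s_0}\|_1$ on $(-\infty,s_0]$. If $c_1$ is small, then $\|y_s\|_1\leq c_0$ and $|\DD y(s)|\leq\delta$ wherever $y$ is defined. Put $g:=G_\delta[y]-\DD y$ on $(-\infty,s_0]$ and $g:=0$ elsewhere. Then $g$ is continuous, supported in $[s_0-h-1,s_0]$ and bounded by $C\|y_{s_0}\|_1$.

If $I$ is bounded, we also extend $y$ to the right. Let $\Ss'$ be the closed set of all $v\in\Ss$ that equal $y$ on $(-\infty,s_1]$. For $v\in\Ss'$ let $\tilde v$ equal $y$ on $(-\infty,s_1]$ and solve $\DD\tilde v=G_\delta[v]$ on $[s_1,\infty)$. The one-sided derivatives of $\tilde v$ agree at $s_1$, so $\tilde v\in\Ss'$ by causality. The same construction with the constant forcing $\DD y(s_1)$ shows that $\Ss'$ is nonempty. Since $s_1\geq0$, \eqref{eq:rep} gives $\tilde v_1-\tilde v_2=K(G_\delta[v_1]-G_\delta[v_2])$. Hence $v\mapsto\tilde v$ is a contraction, and we replace $y$ by its fixed point.

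In both cases we now have $y\in\Ss$ and $\DD y=G_\delta[y]-g$ on $\R$. On the nonempty closed set $\{u\in E^1_{\eta,+}:y+u\in\Ss\}$ consider
\[
u\mapsto\tilde u:=\DD^{-1}\big(G_\delta[y+u]-G_\delta[y]+g\big).
\]
Since $\DD(y+\tilde u)=G_\delta[y+u]$, this map preserves the set. By \eqref{eq:Glip} it is a contraction, and its fixed point $u$ has norm at most $C\|y_{s_0}\|_1$ in $E^1_{\eta,+}$. By Theorem~\ref{thm:lip}, $y+u=y(\cdot\,;\xi)$ with $\xi=\Pi(y+u)_0$. Both estimates follow.
\end{proof}

\section{The center manifold near a cycle}\label{sec:cycle}
We return to \eqref{eq:DDE} and assume Hypotheses~\ref{hyp:F} and~\ref{hyp:M}. The symbols $L$, $\DD$ and $\NN$ now refer to the linearization of \eqref{eq:DDE} along $\gamma$.

\subsection{Locking the phase}
Let $\gamma$ be nonconstant. Choose a $T$-periodic $a\in C^\infty(\R,Y^\star)$ such that $b(s):=a(s)\dot\gamma(s)$ has positive mean value $\kappa$. A functional multiplied by a periodic bump function will do. We introduce a new time $s$ and a new unknown $y$ by
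\begin{equation}\label{eq:change}
x(t(s))=\gamma(s)+y(s),\qquad\frac{dt}{ds}=1-a(s)y(s).
\end{equation}
The equation for $y$ needs a longer history. Put $\hat X^j:=C^j([-2h,0],Y)$, and write $\hat y_s$ for histories of length $2h$. Let $V$ be a ball around $0$ in $\hat X^1$ on which $\|\varphi\|_0\sup|a|<\frac12$. For $\varphi\in V$ define $\sigma=\sigma(s,\varphi):[-h,0]\to(-2h,0]$ and $\Lambda(s,\varphi)\in X^1$ by
\[
\int_0^{\sigma(\theta)}\big(1-a(s+r)\varphi(r)\big)\,dr=\theta,\qquad
\Lambda(s,\varphi)(\theta):=\gamma(s+\sigma(\theta))+\varphi(\sigma(\theta)).
\]
We have
\begin{equation}\label{eq:Lprime}
\sigma'=\frac1{1-a(s+\sigma)\varphi(\sigma)},\qquad\Lambda(s,\varphi)'=\big(\dot\gamma(s+\sigma)+\varphi'(\sigma)\big)\sigma' .
\end{equation}
Thus $\Lambda:\R\times V\to X^1$ is continuous and $T$-periodic in $s$, with $\Lambda(s,0)=\gamma_s$. After shrinking $V$ it takes values in $U$, and we define
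\begin{equation}\label{eq:H}
H(s,\varphi):=\big(1-a(s)\varphi(0)\big)F(\Lambda(s,\varphi))-\dot\gamma(s).
\end{equation}
Suppose that \eqref{eq:change} holds on $[s-2h,s]$ and $\hat y_s\in V$. Then $t(s+\sigma(\theta))=t(s)+\theta$, so that
\begin{equation}\label{eq:hist}
x_{t(s)}=\Lambda(s,\hat y_s).
\end{equation}
Consequently, $x$ satisfies \eqref{eq:DDE} at $t(s)$ if and only if $\dot y(s)=H(s,\hat y_s)$.

\begin{lemma}\label{lem:H}
The map \eqref{eq:H} satisfies Hypothesis~\ref{hyp:H} with $2h$ in place of $h$.
\end{lemma}
\begin{proof}
For $\varphi\in V$ and $\psi\in\hat X^1$, the map $\lambda\mapsto\Lambda(s,\varphi+\lambda\psi)$ is a $C^1$-family. Implicit differentiation shows that its derivative at $\lambda=0$ is
\begin{equation}\label{eq:DLambda}
\big(D_2\Lambda(s,\varphi)\psi\big)(\theta):=\psi(\sigma(\theta))+\Lambda(s,\varphi)'(\theta)\int_0^{\sigma(\theta)}a(s+r)\psi(r)\,dr .
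\end{equation}
This formula defines a continuous map from $\R\times V\times\hat X^0$ to $X$. By Lemma~\ref{lem:chain} and (F2), condition (H1) holds with
\begin{equation}\label{eq:DH}
D_2H(s,\varphi)\psi=-\big(a(s)\psi(0)\big)F(\Lambda)+\big(1-a(s)\varphi(0)\big)DF(\Lambda)D_2\Lambda(s,\varphi)\psi,
\end{equation}
where $\Lambda=\Lambda(s,\varphi)$. For (H2) we write
\begin{align*}
DF(\Lambda)D_2\Lambda(s,\varphi)-DF(\gamma_s)D_2\Lambda(s,0)
&=DF(\Lambda)\big[D_2\Lambda(s,\varphi)-D_2\Lambda(s,0)\big]\\
&\quad+\big[DF(\Lambda)-DF(\gamma_s)\big]D_2\Lambda(s,0),
\end{align*}
and let $\|\varphi\|_1\to0$. In the first term, $DF(\Lambda)$ is bounded in $\LL(X,Y)$ and the bracket tends to zero in $\LL(\hat X^1,X)$ by \eqref{eq:DLambda}. In the second term, the bracket tends to zero in $\LL(X^1,Y)$ by (F1), and $D_2\Lambda(s,0)$ is bounded in $\LL(\hat X^1,X^1)$ since $\gamma\in C^2$. All of this is uniform in $s$, so (H2) follows.

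Finally, let $w$ be a $C^j$-family with $1\leq j\leq k-1$. By the implicit function theorem $\sigma(s,w(p))(\theta)$ is $C^j$-smooth in $(s,p,\theta)$. Hence $\Lambda(s,w(p))$ is a $C^j$-family in the parameters $(s,p)$, and $H(s,w(p))$ is $C^j$-smooth by Lemma~\ref{lem:chain}. If $w'$ and $v$ are $C^j$-families, then so are $\Lambda(s,w(p))'$ and $D_2\Lambda(s,w(p))v(p)$, by \eqref{eq:Lprime} and \eqref{eq:DLambda}. Now (F3) and \eqref{eq:DH} give (H3).
\end{proof}

Put $(\tilde\DD y)(s):=\dot y(s)-D_2H(s,0)\hat y_s$. We show that the feedback in \eqref{eq:change} removes exactly one center direction.

\begin{lemma}\label{lem:lock}
The operator $\tilde\DD$ satisfies Hypothesis~\ref{hyp:L}, with a kernel $\tilde\NN$ of dimension $n_0$, and
\begin{equation}\label{eq:kernels}
\NN=\{y-R\dot\gamma:y\in\tilde\NN,\ \dot R=-ay\}.
\end{equation}
If $\DD$ is causal, then so is $\tilde\DD$.
\end{lemma}
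\begin{proof}
Let $y\in C^1(\R,Y)$, $\dot R=-ay$ and $z:=y-R\dot\gamma$. By \eqref{eq:DLambda},
\begin{equation}\label{eq:DL0}
D_2\Lambda(s,0)\hat y_s=z_s+R(s)\dot\gamma_s .
\end{equation}
Since $L(s)\dot\gamma_s=\ddot\gamma(s)$, formula \eqref{eq:DH} gives $D_2H(s,0)\hat y_s=\dot R\dot\gamma+R\ddot\gamma+L(s)z_s$. This means that
\begin{equation}\label{eq:conj}
\tilde\DD y=\DD z .
\end{equation}
Take $\eta_*$ from Proposition~\ref{prop:linear} and decrease it so that $\eta_*<\kappa$. Let $\mu\leq\eta_*$, and let $E$ be either $E^1_\mu$ or $E^1_{\mu,+}$. For $z\in E$ the scalar equation $\dot R+bR=-az$ has exactly one solution with the growth allowed in $E$, namely
\[
R[z](s):=-\int_{-\infty}^s\exp\Big(-\int_r^sb\Big)a(r)z(r)\,dr .
\]
Define $J:E\to E$ by $Jz:=z+R[z]\dot\gamma$. Then $R[z]$ is a primitive of $-aJz$, so $\tilde\DD J=\DD$ by \eqref{eq:conj}.

The map $J$ is onto. Indeed, for $y\in E$ take $R=-\int_0^say$ in the first case and $R=\int_s^\infty ay$ in the second. Then $z:=y-R\dot\gamma\in E$ and $\dot R+bR=-az$, so $R=R[z]$ and $y=Jz$. If $Jz=0$, then $R[z]$ is constant and $z\in\R\dot\gamma$. Conversely, $R[\dot\gamma]=-1$. So the kernel of $J$ is $\R\dot\gamma\subseteq\NN$ in the first case and trivial in the second. Hence (L1) and (L2) pass from $\DD$ to $\tilde\DD$, with $\tilde\NN=J\NN$ of dimension $d-1$. This also proves \eqref{eq:kernels}.

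Let $\DD$ be causal, let $y$ vanish near $-\infty$ and let $\tilde\DD y\in E_\mu$. Take $R=-\int_{-\infty}^say$. Then $z=y-R\dot\gamma$ vanishes near $-\infty$, so $z\in E^1_\mu$ by \eqref{eq:conj}. Both $R$ and $R[z]$ solve $\dot R+bR=-az$ and vanish near $-\infty$. Therefore $y=Jz\in E^1_\mu$.
\end{proof}

It remains to show that every solution near $\Gamma$ can be written in the form \eqref{eq:change}.

\begin{lemma}\label{lem:phase}
For each $c>0$ there is a neighborhood $\OO$ of $\Gamma$ in $X^1$ with the following property. Let $I$ be $\R$, $[0,\infty)$ or $[0,t_1]$, and let $x$ be a solution on $I$ with $x_t\in\OO$ for all $t\in I$. Then there is an increasing $C^1$-smooth function $s(t)$ on $I$ whose inverse satisfies \eqref{eq:change} with $|y|,|\dot y|\leq c$. If $I\neq\R$, then $s(t)$ can be chosen independently of $c$ and $t_1$, and such that $s(0)+2h\in[0,T)$.
\end{lemma}
\begin{proof}
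The map $t\mapsto\gamma_t$ is a $C^2$-embedding of $\R/T\Z$ into $X$. By compactness, its composition with a suitable bounded linear map into a Euclidean space is still an embedding. The nearest-point projection onto the image curve yields a $C^1$-smooth map $\Theta$ from a neighborhood of $\Gamma$ in $X$ to $\R/T\Z$ with $\Theta(\gamma_s)=s$.

Let $\vartheta(t)$ be a lift of $\Theta(x_t)$ to $\R$. We write $o(1)$ for terms that tend to zero, uniformly in $x$ and $t$, as $\OO$ shrinks to $\Gamma$. Then $\|x_t-\gamma_{\vartheta(t)}\|_1=o(1)$ and $\dot\vartheta=D\Theta(x_t)x_t'=1+o(1)$. We have to solve the scalar ODE
\[
\dot s=\big(1-a(s)(x(t)-\gamma(s))\big)^{-1}.
\]
For small $\zeta:=s-\vartheta$ it reads $\dot\zeta=-b(\vartheta)\zeta+O(\zeta^2)+o(1)$. The function $q(s):=\exp\int_0^s(b-\kappa)$ is positive and periodic, and $\omega:=q(\vartheta)\zeta$ satisfies
\[
\dot\omega=-\kappa\omega+O(\omega^2)+o(1).
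\]
So for each small $c'>0$, the interval $|\omega|\leq c'$ is positively invariant once $\OO$ is small enough. If $I\neq\R$, take $s(0)=\vartheta(0)$ and choose the lift accordingly. If $I=\R$, take a locally uniform limit of a subsequence of the solutions with $\omega(-m)=0$, $m\to\infty$. In both cases $y=x(t)-\gamma(s)$ and $\dot y=(1-ay)\dot x(t)-\dot\gamma(s)$ are $O(c')+o(1)$.
\end{proof}

\subsection{The center manifold theorem}
We call $\Gamma$ \emph{stable} for \eqref{eq:DDE} if, for each neighborhood of $\Gamma$ in $X^1$, all solutions that start close enough to $\Gamma$ remain in it as long as they exist. We call $\Gamma$ \emph{asymptotically stable} if, in addition, all solutions on $[0,\infty)$ that start close enough to $\Gamma$ tend to $\Gamma$.

\begin{theorem}[Local center manifold]\label{thm:main}
Let $F$ satisfy Hypothesis~\ref{hyp:F} for some $k\geq1$. Let $\gamma$ be a constant or periodic solution of \eqref{eq:DDE} that satisfies Hypothesis~\ref{hyp:M}, which is automatic for $Y=\R^n$. Then there exist a set $\Wc\subset U$ and a neighborhood $\OO$ of $\Gamma$ in $X^1$ with the following properties.
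\begin{enumerate}
\item $\Wc$ is a $d$-dimensional embedded $C^k$-submanifold of both $X^1$ and $X$. It contains $\Gamma$, and its tangent space at $\gamma_t$ is $X_c(t)$.
\item $\Wc$ carries a $C^k$-smooth local flow whose orbits are the curves $t\mapsto x_t$ of solutions. Its vector field $\varphi\mapsto\varphi'$ is $C^k$-smooth from $\Wc$ to $X$. A solution that starts in $\Wc$ stays there as long as it stays in $\OO$.
\item If $x$ is a solution on $\R$ with $x_t\in\OO$ for all $t$, then $x_t\in\Wc$ for all $t$.
\item If $x$ is a solution on $[0,\infty)$ with $x_t\in\OO$ for all $t\geq0$, then there is a solution $x^*$ on some interval $[t_0,\infty)$ such that $x^*_t\in\Wc$ and $\|x_t-x^*_t\|_1\to0$ exponentially.
\item Suppose that $M$ has no spectrum outside the closed unit disk. If $\Gamma$ is (asymptotically) stable for the flow on $\Wc$, then it is (asymptotically) stable for \eqref{eq:DDE}.
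\end{enumerate}
\end{theorem}
By the second property, in every local chart of $\Wc$ given by an element of $\LL(X,\R^d)$, equation \eqref{eq:DDE} reduces to an ODE with a $C^k$-smooth right-hand side.

\begin{proof}
Suppose first that $\gamma$ is nonconstant. By Lemmas~\ref{lem:H} and~\ref{lem:lock}, Section~\ref{sec:periodic} applies to \eqref{eq:H}. We obtain functions $y(s;\xi)$ with $\xi\in\R^{n_0}$ and a $C^k$-diffeomorphism $P$ that fixes $0$. Let $N$ be the quotient of $\R\times\R^{n_0}$ by the relation $(s+T,\xi)\sim(s,P\xi)$. This is a $C^k$-manifold of dimension $d$. The images $N_\varrho$ of the sets $(-T,2T)\times\{|\xi|<\varrho\}$ are open and relatively compact, and they form a neighborhood base of the circle $\{\xi=0\}$. We take $\varrho$ small in what follows.

1. For small $\xi$ we have $\|\hat y_s(\xi)\|_1\leq c_0$ on $[-T-2h-1,2T+1]$. Hence \eqref{eq:change}, with $t(0;\xi)=0$, defines a solution $x(\cdot\,;\xi)$ of \eqref{eq:DDE} on the corresponding $t$-interval. By Theorem~\ref{thm:smooth} and the implicit function theorem, $t(s;\xi)$ and $x(t;\xi)$ are $C^k$-smooth. Define
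\[
\Psi(s,\xi):=\Lambda(s,\hat y_s(\xi))=x_{t(s;\xi)}(\xi).
\]
By \eqref{eq:shift}, $\Psi$ is well defined on $N_\varrho$. It is a $C^k$-family. So is $\Psi'$, because $\Psi(s,\xi)'(\theta)=F(x_{t(s;\xi)+\theta}(\xi))$ and Lemma~\ref{lem:chain} applies with the parameters $(s,\xi,\theta)$. Thus $\Psi$ is $C^k$-smooth into $X^1$.

We have $\Psi(s,0)=\gamma_s$ and $\partial_s\Psi(s,0)=\dot\gamma_s$. For $e\in\R^{n_0}$ let $y=Ze\in\tilde\NN$ and $\dot R=-ay$. By \eqref{eq:DL0},
\[
D_\xi\Psi(s,0)e=(y-R\dot\gamma)_s+R(s)\dot\gamma_s .
\]
By \eqref{eq:kernels}, the range of $D\Psi(s,0)$ is therefore $X_c(s)$, which has dimension $d$. So $\Psi$ is an immersion along the compact circle $\{\xi=0\}$, and it is injective on this circle. It is then an injective immersion on a neighborhood of $\overline{N_\varrho}$ for small $\varrho$, both into $X^1$ and into $X$. We put $\Wc:=\Psi(N_\varrho)$.

2. Define the time-$t$ map on $N_\varrho$ by $(s,\xi)\mapsto(\tilde s,\xi)$, where $t(\tilde s;\xi)=t(s;\xi)+t$. This is a $C^k$-smooth local flow, and $\Psi$ maps its orbits to curves $t\mapsto x_t$ of solutions. The vector field is $C^k$-smooth because $\varphi\mapsto\varphi'$ belongs to $\LL(X^1,X)$. Choose $\OO$ disjoint from the compact set $\Psi(\partial N_\varrho)$. By forward uniqueness, a solution can leave $\Wc$ only through this set.

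3. Let $c$ be small and shrink $\OO$ as in Lemma~\ref{lem:phase}. The resulting function $y$ solves $\dot y=H(s,\hat y_s)$ on $\R$ with $\|\hat y_s\|_1\leq c\leq c_0$. Hence $y=y(\cdot\,;\xi)$ for some $\xi$. By \eqref{eq:shift}, $|P^m\xi|\leq\|\Pi\|c<\varrho$ for all $m$. So $(s,\xi)\in N_\varrho$ for all $s$, and $x_{t(s)}=\Psi(s,\xi)$ by \eqref{eq:hist}.

4. Now $y$ is a solution on $[s_0,\infty)$, where $s_0:=s(0)+2h$, and we may assume $c\leq c_1$. Proposition~\ref{prop:attract} gives $y^*=y(\cdot\,;\xi)$ with $\|\hat y_s-\hat y^*_s\|_1\leq C_2ce^{-\eta s}$. As in the previous step, $(s,\xi)\in N_\varrho$ for all large $s$. Put
\[
t^*(s):=t(s)+\int_s^\infty a(y^*-y),\qquad x^*(t^*(s)):=\gamma(s)+y^*(s).
\]
Then $(x^*,t^*,y^*)$ satisfies \eqref{eq:change}, so $x^*$ is a solution in $\Wc$ for large $t$. Since $t^*(s)-t(s)=O(e^{-\eta s})$ and $\dot x^*$ is bounded, $x^*(t(s))-x(t(s))=O(e^{-\eta s})$. As $dt/ds<2$, we get $\|x_t-x^*_t\|_0=O(e^{-\eta t/2})$. For large $t$ both histories lie in a small ball of $X^1$ around $\gamma_{s(t)}$. So \eqref{eq:lip} gives the same rate for $\dot x-\dot x^*$.

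5. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:lock}, $\tilde\DD$ is causal. If $\Gamma$ is stable on $\Wc$, then $\sup_{s\geq0}\|\hat y_s(\xi)\|_1\to0$ as $\xi\to0$. By Proposition~\ref{prop:attract}, solutions $y$ on $[s_0,s_1]$ with $\sup_s\|\hat y_s\|_1\leq c_1$ then satisfy
\begin{equation}\label{eq:stable}
\sup_{s_0\leq s\leq s_1}\|\hat y_s\|_1\to0\quad\text{as }\|\hat y_{s_0}\|_1\to0,\quad\text{uniformly in }s_0\in[0,T]\text{ and }s_1 .
\end{equation}
Let $\OO_1$ be an open neighborhood of $\Gamma$ with closure in $\OO$. Suppose that there are solutions $x$, with $x_0$ arbitrarily close to $\Gamma$, that reach $\partial\OO_1$ at a first time $t_1$. By \eqref{eq:lip} and Gronwall's inequality, $t_1>3h$ and $x_t$ is arbitrarily close to $\Gamma$ on $[0,3h]$. Apply Lemma~\ref{lem:phase} on $[0,t_1]$ and on $[0,3h]$, with the same function $s(t)$. Since $t(s_0)\leq3h$, we find that $\|\hat y_s\|_1\leq c_1$ on $[s_0,s(t_1)]$ and that $\|\hat y_{s_0}\|_1$ is arbitrarily small. By \eqref{eq:stable} and \eqref{eq:hist}, $x_{t_1}$ is arbitrarily close to $\Gamma$, a contradiction. So $\Gamma$ is stable. If $\Gamma$ is asymptotically stable on $\Wc$, then for $x_0$ close to $\Gamma$ the solution $x^*$ from the fourth step enters its basin of attraction. Hence $x_t$ tends to $\Gamma$.

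Finally, let $\gamma$ be constant. We translate it to $0$ and apply Section~\ref{sec:periodic} to $H(s,\varphi)=F(\varphi)$, with no change of time. The modified equation is autonomous, so uniqueness gives $y_t(\xi)=y_0(\Pi y_t(\xi))$ for all real $t$. Put $\Psi(\xi):=y_0(\xi)$ on $N_\varrho:=\{\xi\in\R^d:|\xi|<\varrho\}$. As before, $\Psi$ is $C^k$-smooth into $X^1$. It is an embedding since $\Pi\Psi(\xi)=\xi$, and $D\Psi(0)$ has range $X_c(0)$. The flow is $\xi\mapsto\Pi y_t(\xi)$. The remaining arguments apply with $t=s$, $y=x$ and $s_0=0$.
\end{proof}

\begin{remark}[Optimality]
The order $k$ cannot be improved, even without delays. Let $g(r)=|r|^{k+1/2}$ and consider the $C^k$-smooth system
\[
\dot u_1=-u_2,\qquad\dot u_2=u_1,\qquad\dot v=-v+g(u_1^2+u_2^2-1).
\]
The unit circle in the plane $v=0$ is a cycle with $d=2$. The surface $v=g(u_1^2+u_2^2-1)$ is filled with cycles. Near $\Gamma$, evaluation at $\theta=0$ therefore maps any manifold with the first and third properties diffeomorphically onto a piece of this surface. The surface is not $C^{k+1}$-smooth. Moreover, $k=\infty$ is impossible in general, already for equilibria of ODEs \cite{vS}.
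\end{remark}

\subsection{The special case of discrete state-dependent delays}
Consider, for $x(t)\in\R^n$ and a parameter $\alpha\in\R^p$, the equation
\begin{equation}\label{eq:sd}
\dot x(t)=f(x^1,\dots,x^m,\alpha),\qquad x^i=x\big(t-\tau_i(x^1,\dots,x^{i-1},\alpha)\big),\quad i=1,\dots,m .
\end{equation}
This class allows arbitrary nesting of the delays, and the delays themselves may be parameters.

\begin{corollary}[Local center manifold for state-dependent DDEs]\label{cor:sd}
Let $f$ and $\tau_1,\dots,\tau_m$ be $C^k$-smooth, with $0\leq\tau_i\leq h$. Suppose that at $\alpha=0$ equation \eqref{eq:sd} has a cycle with $n_0+1$ Floquet multipliers on the unit circle, counted with algebraic multiplicity. Then the system extended by $\dot\alpha=0$ has a center manifold of dimension $n_0+1+p$ with all properties of Theorem~\ref{thm:main}. Near the cycle, its slices $\alpha=\mathrm{const}$ form a $C^k$-smooth family of locally invariant $(n_0+1)$-dimensional manifolds. The Poincar\'e maps on these slices form a $C^k$-smooth family of local diffeomorphisms of $\R^{n_0}$.
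\end{corollary}
\begin{proof}
The extended system satisfies Hypothesis~\ref{hyp:F} by Proposition~\ref{prop:examples}. In a solution of its linearization on $\R$, the $\alpha$-component is constant and acts as a periodic forcing on the $x$-component. By (L1), every constant occurs. So the extended center subspace has dimension $n_0+1+p$ and projects onto $\R^p$. Hence $\alpha$ is a submersion on the center manifold near the cycle, and it is constant along orbits. The last claim follows from the implicit function theorem, as the flow is $C^k$-smooth.
\end{proof}

\section{Conclusion and outlook}
We have shown that cycles and equilibria of DDEs have center manifolds that are exactly as smooth as the coefficients, although for state-dependent delays the time-$t$ maps are in general only $C^1$-smooth. By Corollary~\ref{cor:sd}, the finite-dimensional theorems on fold, period-doubling and Neimark-Sacker bifurcations \cite{Kuz} apply to the reduced Poincar\'e maps of \eqref{eq:sd}. A natural next step is to extend the periodic normal forms of \cite{LSBK2} to this setting.

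No duality theory was used. The result therefore holds for classical DDEs with values in any Banach space, where $\odot$-reflexivity is in general not available. This answers the question raised at the end of \cite{LSBK} for abstract DDEs without an unbounded linear part. We do not treat unbounded generators or renewal equations, so Theorem~\ref{thm:main} does not contain the abstract sun-star theorem of \cite{LSBK}. In the presence of an unbounded generator, the change of time \eqref{eq:change} would make the equation quasilinear, and a different argument seems to be needed.

\appendix
\section{Spectral decomposition}\label{app:linear}
\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The operators $L(s)$ are uniformly bounded by the Banach-Steinhaus theorem. Picard iteration and Gronwall's inequality show that for continuous $f$ the problem $\DD z=f$, $z_{mT}=\varphi\in X$ has a unique forward solution, and that
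\[
\|z_s\|_0\leq C\Big(\|\varphi\|_0+\sup_{[mT,(m+1)T]}|f|\Big),\qquad s\in[mT,(m+1)T].
\]
Let $f_m\in X$ be the history at time $(m+1)T$ of the solution with $\varphi=0$. Through $\varphi_m=z_{mT}$, the solutions of $\DD z=f$ on $\R$ correspond to the sequences with
\begin{equation}\label{eq:rec}
\varphi_{m+1}=M\varphi_m+f_m,\qquad m\in\Z .
\end{equation}
If $f\in E_\mu$, then $f_m=O(e^{\mu|m|T})$, and $z\in E^1_\mu$ if and only if $\varphi_m=O(e^{\mu|m|T})$. The same holds for $E_{\mu,+}$ and $E^1_{\mu,+}$ with the bound $O(e^{-\mu mT})$.

Let $Q_-$, $Q_c$ and $Q_+$ be the real spectral projections for the spectrum of $M$ inside, on and outside the unit circle. The operator $M$ is invertible on the ranges of $Q_c$ and $Q_+$. By Hypothesis~\ref{hyp:M} there is an $\eta_*>0$ such that
\[
\|M^mQ_-\|+\|M^{-m}Q_+\|\leq Ce^{-2\eta_*mT},\qquad\|M^{\pm m}Q_c\|\leq C(1+m)^d,\qquad m\geq0 .
\]
For $0<\mu\leq\eta_*$, a solution of \eqref{eq:rec} with the required bound is
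\[
\varphi_m=\sum_{i<m}M^{m-1-i}Q_-f_i-\sum_{i\geq m}M^{m-1-i}Q_+f_i+\psi_m .
\]
For $f\in E_\mu$, the sequence $\psi_m$ is the solution of $\psi_{m+1}=M\psi_m+Q_cf_m$ in the range of $Q_c$ with $\psi_0=0$. For $f\in E_{\mu,+}$, it is $\psi_m=-\sum_{i\geq m}M^{m-1-i}Q_cf_i$. This proves both surjectivity claims.

Let $f=0$ and $\varphi_m=O(e^{\mu|m|T})$. Letting $i\to\infty$ in $Q_-\varphi_m=M^iQ_-\varphi_{m-i}$ and $Q_+\varphi_m=M^{-i}Q_+\varphi_{m+i}$ shows that $\varphi_m$ lies in the range of $Q_c$. Conversely, every orbit of $M$ in this range grows at most polynomially. This proves (L1) and the description of $X_c(s)$. Such an orbit satisfies $\|\varphi_0\|_0\leq C(1+m)^d\|\varphi_m\|_0$ for $m\geq0$, so it decays exponentially only if it vanishes. This proves (L2).

Finally, if $Q_+=0$, then $\|M^m\|\leq C(1+m)^d$ for $m\geq0$. If $z$ vanishes near $-\infty$ and $f\in E_\mu$, then $\varphi_m=\sum_{i<m}M^{m-1-i}f_i$ is a finite sum of size $O(e^{\mu|m|T})$. Hence $\DD$ is causal.
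\end{proof}

\section{Smoothness of the center manifold}\label{app:smooth}
We work in the setting of Section~\ref{sec:periodic} and put $\nu:=(k+1)\eta$. A function $A:\R\to\LL(X^1,Y)$ is called \emph{admissible} if it is strongly continuous and $\|A(s)\|\leq\varepsilon$ for all $s$. We write $Au$ for the function $s\mapsto A(s)u_s$.

\begin{lemma}\label{lem:conv}
Let $\mu\in\{\eta,2\eta,\dots,k\eta\}$, $f\in E_\mu$ and $e\in\R^d$, and let $A$ be admissible.
\begin{enumerate}
\item The problem $\DD u=Au+f$, $\Pi u_0=e$ has a unique solution $u\in E^1_\mu$, and $\|u\|_{E^1_\mu}\leq C(|e|+\|f\|_{E_\mu})$ with $C$ independent of $A$.
\item Let $A_n$ be admissible, with $A_n(s)\psi\to A(s)\psi$ uniformly on compact subsets of $\R\times X^1$. Let $f_n$ be bounded in $E_\mu$ and converge locally uniformly to $f$. Then the corresponding solutions $u_n$ converge to $u$ in $E^1_\nu$.
\end{enumerate}
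\end{lemma}
\begin{proof}
By \eqref{eq:rep} the problem is equivalent to $u=Ze+K(Au+f)$, and $KA$ has norm at most $\frac12$. This gives the first claim. For the second, note that
\[
u_n-u=KA_n(u_n-u)+Kg_n,\qquad g_n:=(A_n-A)u+f_n-f .
\]
The functions $g_n$ are bounded in $E_\mu$ and tend to zero locally uniformly. Since $\nu>\mu$, they tend to zero in $E_\nu$. As $KA_n$ has norm at most $\frac12$ on $E^1_\nu$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Below, $\partial^\beta$ denotes a derivative with respect to $\xi$, and $\partial_e$ the derivative along a coordinate vector $e$. Constants do not depend on $s$ or $\xi$. We prove the following statement by induction on $j=1,\dots,k$.
\begin{enumerate}
\item[$(I_j)$] The function $y$ is $C^j$-smooth on $\R\times\R^d$. For $1\leq|\beta|\leq j$, the functions $\partial^\beta y(\cdot\,;\xi)$ are bounded in $E^1_{|\beta|\eta}$, uniformly in $\xi$.
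\end{enumerate}
Put $A(s,\xi):=D_2G_\delta(s,y_s(\xi))$. By (H1), $A(s,\xi)\psi$ is continuous on $\R\times\R^d\times X$. By Lemma~\ref{lem:small}, $A(\cdot,\xi)$ is admissible.

\emph{Step 1: the first derivative.} The quotient $q_\lambda:=(y(\cdot\,;\xi+\lambda e)-y(\cdot\,;\xi))/\lambda$ solves $\DD q=A_\lambda q$, $\Pi q_0=e$, where
\[
A_\lambda(s)\psi:=\int_0^1D_2G_\delta\big(s,(1-r)y_s(\xi)+ry_s(\xi+\lambda e)\big)\psi\,dr .
\]
Since $\Ss$ is convex, $A_\lambda$ is admissible. By Theorem~\ref{thm:lip} and (H1), it converges to $A(\cdot,\xi)$ in the sense of Lemma~\ref{lem:conv}. Hence $q_\lambda$ converges in $E^1_\nu$ to the solution $\partial_ey$ of
\begin{equation}\label{eq:var}
\DD\partial_ey=A(\cdot,\xi)\partial_ey,\qquad\Pi(\partial_ey)_0=e .
\end{equation}
By the same lemma, this solution is bounded in $E^1_\eta$ uniformly in $\xi$, and it depends continuously on $\xi$ in $E^1_\nu$. The derivative $\dot y$ is jointly continuous by Theorem~\ref{thm:lip}. This proves $(I_1)$. Since $A(s,0)=0$, we also get $D_\xi y(\cdot\,;0)=Z$.

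Assume from now on that $(I_j)$ holds for some $1\leq j\leq k-1$.

\emph{Step 2: one more derivative in time.} The map $w(s,\xi):=y_s(\xi)$ is a $C^j$-family. By (H3),
\[
\dot y(s;\xi)=L(s)y_s(\xi)+G_\delta(s,y_s(\xi))
\]
is $C^j$-smooth in $(s,\xi)$. So $w'$ is a $C^j$-family too, and by \eqref{eq:family}
\begin{equation}\label{eq:wreg}
w\in C^i(\R\times\R^d,X^{j+1-i}),\qquad0\leq i\leq j .
\end{equation}
Apply (H3) to $w$ and a constant family $\psi\in X^i$, where $1\leq i\leq j$. It shows that $(s,\xi)\mapsto A(s,\xi)\psi$ is $C^i$-smooth. By the Banach-Steinhaus theorem, the derivatives define operators
\[
\partial^\beta A(s,\xi)\in\LL(X^{|\beta|},Y),\qquad0\leq|\beta|\leq j .
\]
They are strongly continuous in $(s,\xi)$, and hence bounded on compact sets.

\emph{Step 3: global bounds.} Let $\mathcal A$ be the closed set of all $(s,\xi)$ with $|\pi y_s(\xi)|\leq2\delta$. Outside $\mathcal A$, the function $A$ and all its derivatives vanish. We claim that on $\mathcal A$
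\begin{align}
\|\partial^\beta A(s,\xi)\|_{\LL(X^{|\beta|},Y)}&\leq Ce^{|\beta|\eta|s|},&&0\leq|\beta|\leq j,\label{eq:bA}\\
\|\partial^\beta y_s(\xi)\|_{j+1-|\beta|}&\leq Ce^{|\beta|\eta|s|},&&1\leq|\beta|\leq j.\label{eq:by}
\end{align}
Write $s=r+mT$ with $r\in[0,T]$. By \eqref{eq:shift} we have, identically in $\xi$,
\begin{equation}\label{eq:comp}
A(s,\xi)=A(r,P^m\xi),\qquad y_s(\xi)=y_r(P^m\xi).
\end{equation}
If $(s,\xi)\in\mathcal A$, then Lemma~\ref{lem:tube} gives $|P^m\xi|=|\Pi y_{mT}(\xi)|\leq3C_1\delta\|\Pi\|$. So $(r,P^m\xi)$ lies in a fixed compact set. By Step 2, the derivatives of $A$ and $w$ of order at most $|\beta|$ are bounded on this set, in $\LL(X^{|\beta|},Y)$ and in $X^{j+1-|\beta|}$ respectively. Moreover, $(I_j)$ gives
\[
|\partial^\beta(P^m)(\xi)|=|\Pi\partial^\beta y_{mT}(\xi)|\leq Ce^{|\beta|\eta|s|},\qquad1\leq|\beta|\leq j .
\]
Now apply Fa\`a di Bruno's formula to \eqref{eq:comp}. In each term of $\partial^\beta$, the orders of the derivatives of $P^m$ add up to $|\beta|$. This proves \eqref{eq:bA} and \eqref{eq:by}.

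\emph{Step 4: the product rule.} Consider the expressions
\[
B_{\beta,\beta'}(s,\xi):=\partial^\beta A(s,\xi)\,\partial^{\beta'}y_s(\xi),\qquad|\beta|\leq j,\quad1\leq|\beta'|\leq j,\quad|\beta|+|\beta'|\leq j+1 .
\]
They are well defined and continuous by \eqref{eq:wreg}, since $|\beta|\leq j+1-|\beta'|$. By Step 3 they are bounded by $Ce^{(|\beta|+|\beta'|)\eta|s|}$ on all of $\R\times\R^d$. We claim that
\begin{equation}\label{eq:prod}
\partial_eB_{\beta,\beta'}=B_{\beta+e,\beta'}+B_{\beta,\beta'+e}\qquad\text{if }|\beta|+|\beta'|\leq j\text{ and }|\beta'|\leq j-1 .
\end{equation}
Indeed, under these conditions $\psi(\xi):=\partial^{\beta'}y_s(\xi)$ lies in $X^{|\beta|+1}$ and is $C^1$-smooth into $X^{|\beta|}$, by \eqref{eq:wreg}. The difference quotient of $B_{\beta,\beta'}$ equals
\[
\frac{\partial^\beta A(s,\xi+\lambda e)-\partial^\beta A(s,\xi)}{\lambda}\,\psi(\xi)+\partial^\beta A(s,\xi+\lambda e)\,\frac{\psi(\xi+\lambda e)-\psi(\xi)}{\lambda},
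\]
and Step 2 allows us to pass to the limit in both terms.

\emph{Step 5: one more derivative in $\xi$.} Let $|\alpha|=j$ and $u(\xi):=\partial^\alpha y(\cdot\,;\xi)$. Differentiate \eqref{eq:var} $j-1$ times with respect to $\xi$. This is allowed on the left because $y$ and $\dot y$ are $C^j$-smooth, and on the right by \eqref{eq:prod}. We obtain
\[
\DD u(\xi)=A(\cdot,\xi)u(\xi)+B(\cdot,\xi),
\]
and $\Pi u(\xi)_0$ does not depend on $\xi$. Here $B$ is a sum of terms $B_{\beta,\beta'}$ with $|\beta|+|\beta'|=j$ and $|\beta|,|\beta'|\geq1$. In particular, $B=0$ if $j=1$. By Step 4, $\partial_eB$ exists, is continuous and is bounded by $Ce^{(j+1)\eta|s|}$.

The quotient $q_\lambda:=(u(\xi+\lambda e)-u(\xi))/\lambda\in E^1_{j\eta}$ solves $\DD q=A(\cdot,\xi+\lambda e)q+f_\lambda$, $\Pi q_0=0$, where
\[
f_\lambda(s):=\int_0^1\Big(\partial_eA(s,\xi+r\lambda e)\,u(\xi)_s+\partial_eB(s,\xi+r\lambda e)\Big)dr .
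\]
By \eqref{eq:bA} with $|\beta|=1$ and by $(I_j)$, the functions $f_\lambda$ are bounded in $E_{(j+1)\eta}$, uniformly in $\lambda$ and $\xi$. They depend continuously on $(\lambda,\xi)$, including $\lambda=0$, with respect to locally uniform convergence. Since $j+1\leq k$, Lemma~\ref{lem:conv} applies with $\mu=(j+1)\eta$. It shows that $\partial_eu(\xi)$ exists in $E^1_\nu$, is continuous in $\xi$ with values in $E^1_\nu$, and is bounded in $E^1_{(j+1)\eta}$ uniformly in $\xi$.

It remains to check that each partial derivative of $y$ of order $j$ is $C^1$-smooth. If it contains a derivative in $s$, this follows from $\dot y\in C^j$. Otherwise it is some $\partial^\alpha y$ with $|\alpha|=j$. We have just shown that its derivatives in $\xi$ are continuous, and its derivative in $s$ is the continuous function $\partial^\alpha\dot y$. This proves $(I_{j+1})$ and completes the induction. By \eqref{eq:shift}, $P$ and $P^{-1}$ are $C^k$-smooth.
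\end{proof}

\end{document}
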